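\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\len}{length}

\title[Prescribed singular hyperplane sections]{Cubic fourfolds with a prescribed singular hyperplane section}
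\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth cubic fourfolds whose hyperplane sections fail to deform their singularities versally. They form exactly $23$ irreducible divisors in moduli. Of these, $21$ are not Hassett divisors, and five of the $21$ are those of Marquand--Viktorova. We also compute, for every equisingular family of cubic threefolds, the codimension of the locus of cubic fourfolds with a hyperplane section in that family. Apart from four exceptions, a locus of positive codimension determines the family.
\end{abstract}

\maketitle

\section{Introduction}

The best understood divisors in the moduli space $\cC$ of smooth complex cubic fourfolds are the Hassett divisors $\cC_d$, whose union is the set of \textit{special} cubics \cite{Has}. A non-special cubic fourfold is irrational by \cite{KKPY}, so it is of interest to find explicit families that lie in no Hassett divisor.

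The first non-Hassett divisors with a geometric meaning were the divisors $D_{V-ap}$, $D_{rk3}$, $D_{IR}$ and $D_{copl}$ studied by Ranestad--Voisin; see \cite{RV,AA,CHK} for the proofs that they are non-Hassett. Sammarco found another one \cite{Sam}. Marquand--Viktorova \cite{MV26} then obtained five more, by asking for a hyperplane section with singularities $E_6$, $D_6$, $D_5+A_1$, $D_4+A_2$ or $D_4+2A_1$. They also showed that a $T_{333}$ singularity gives a locus of codimension $2$. Their proofs are computer assisted, and leave open whether the five divisors differ from each other or from the earlier ones.

In this paper we find all divisors of this kind. Let $Y$ be a hyperplane section of a smooth cubic fourfold $X$. Moving the hyperplane gives a map
\[
\varphi\colon H^0(Y,\cO(1))\longrightarrow \bigoplus_{p\in\Sing Y}T^1_{Y_p}.
\]
For general $X$ this map is surjective for every $Y$ \cite[Lemma 3.8]{LSV}. Let $\cB\subset\cC$ be the locus where it fails to be surjective for some $Y$. It contains every $X$ that has a section of total Tjurina number $\tau(Y)\geq6$.

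Let $\cK$ be the set of the fifteen $ADE$ combinations of total Milnor number $6$ other than $6A_1$:
\begin{gather*}
E_6,\ D_6,\ D_5+A_1,\ D_4+A_2,\ D_4+2A_1,\ A_6,\ A_5+A_1,\ A_4+A_2,\ A_4+2A_1,\\
2A_3,\ A_3+A_2+A_1,\ A_3+3A_1,\ 3A_2,\ 2A_2+2A_1,\ A_2+4A_1.
\end{gather*}
We write $D_K^0\subset\cC$ for the closure of the locus of cubics with a hyperplane section of type $K$ containing no plane. We also set
\[
\cK':=\{D_4,\ D_5,\ D_4+A_1,\ A_5,\ A_4+A_1,\ A_3+2A_1\}.
\]
For $K\in\cK'$, let $D_K'$ be the closure of the locus of cubics with a hyperplane section of type $K$ whose singular scheme is a \textit{circuit}, that is, minimally linearly dependent (Definition \ref{def: circuit}).

\begin{theorem}\label{thm: main}
The locus $\cB$ is the union of $23$ pairwise distinct irreducible divisors:
\[
\cB=\cC_8\cup\cC_{12}\cup\bigcup_{K\in\cK}D_K^0\cup\bigcup_{K\in\cK'}D_K'.
\]
The first $17$ make up the locus of cubics having a hyperplane section with $\tau\geq 6$. None of the $21$ divisors $D_K^0$, $D_K'$ is a Hassett divisor, or is equal to $D_{V-ap}$, $D_{rk3}$, $D_{IR}$ or $D_{copl}$.
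\end{theorem}

We have not compared these divisors with the divisor of \cite{Sam}.

The method applies to all singularities. An \textit{equisingular family} $\Sigma$ is an irreducible component of the set of cubic threefolds with a given combination of isolated singularities. Let $c(\Sigma)$ be its codimension in the space of cubic threefolds; for $ADE$ singularities this is the total Milnor number. Let $D_\Sigma\subset\cC$ be the closure of the locus of cubics with a hyperplane section in $\Sigma$. It is irreducible. Three families, of types $6A_1$, $2A_3$ and $2D_4$, will be called \textit{exceptional}. Their general members are the general cubic threefolds containing, respectively, a cone over a triangle, over a conic with a tangent line, and over three concurrent lines of a plane (Lemma \ref{lem: exceptional}).

\begin{theorem}\label{thm: all}
Let $\Sigma$ be an equisingular family, and let $c=c(\Sigma)$.
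\begin{enumerate}
\item If $c\geq6$, then $D_\Sigma$ has codimension $c-5$, unless $\Sigma$ is exceptional, in which case the codimension is $c-4$. If $c\leq5$, then $D_\Sigma=\cC_8$ when the general member of $\Sigma$ contains a plane, and $D_\Sigma=\cC$ otherwise.
\item Suppose that $D_\Sigma$ is not $\cC$, $\cC_8$, or the locus of one of the three exceptional families. Then a general $X\in D_\Sigma$ has exactly one hyperplane section in $\Sigma$, and $D_{\Sigma'}\neq D_\Sigma$ for all $\Sigma'\neq\Sigma$.
\item The locus $D_\Sigma$ lies in a Hassett divisor if and only if the general member $Y$ of $\Sigma$ has positive defect $\sigma(Y):=b_4(Y)-b_2(Y)$.
\end{enumerate}
\end{theorem}

Part (3) is a direct application of the monodromy theorem of Di Gennaro--Franco \cite{DGF} and of \cite{MV25}. For sections with $c\leq 5$ of a general cubic, see also \cite{Kaz}. The main step in (1) and (2) is to recover the hyperplane from the conormal space of $D_\Sigma$. This is in the spirit of the duality between singular schemes and discriminants studied by Smith--Varley \cite{SV}. Theorem \ref{thm: main} also needs the irreducibility of some strata of cubic threefolds, which we deduce from the simplest case of Gale duality \cite{EP}. Looijenga \cite{Loo} has treated strata of stable cubic threefolds of low codimension by lattice theory. Our arguments involve no computer calculation.

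\subsection*{Outline}
Section \ref{sec: prelim} collects what we need on singular schemes of cubic threefolds and surfaces. In Section \ref{sec: loci} we study two hyperplane sections with the same conormal space (Proposition \ref{prop: two}) and prove Theorem \ref{thm: all}. The divisors are constructed in Section \ref{sec: construction}, and the proof of Theorem \ref{thm: main} is finished in Section \ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

Let $\cP$ be the space of cubic forms $f$ in five variables such that $Y=V(f)\subset\bP^4$ has at most isolated singularities. These $Y$ are exactly the hyperplane sections of smooth cubic fourfolds. The \textit{singular scheme} $Z_Y$ of a hypersurface $Y$ is cut out by the partial derivatives of its equation. For $f\in\cP$ its local rings are the Tjurina algebras $T^1_{Y_p}$, so its length is $\tau(Y)$.

\begin{definition}\label{def: circuit}
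For a finite scheme $\Xi\subset\bP^n$ we put $\delta_k(\Xi):=h^1(\cI_\Xi(k))$ and $\delta:=\delta_1$. We call $\Xi$ \textit{dependent} if $\delta(\Xi)>0$. It is a \textit{circuit} if it is dependent and no proper subscheme is.
\end{definition}

The number $\delta$ does not increase on passing to a subscheme. The sequence $\delta_k(\Xi)$ decreases strictly until it reaches $0$.

\begin{lemma}\label{lem: finite}
Let $\Xi$ be a subscheme of a finite intersection of quadrics.
\begin{enumerate}
\item If $\Xi$ is dependent, then $\len\Xi\geq4$. If equality holds, then $\Xi$ is the complete intersection of two conics in a plane.
\item If $\len\Xi\leq5$, then $\delta_2(\Xi)=0$. If $\len\Xi\leq6$, then $\delta_3(\Xi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A line meets $\Xi$ in length at most $2$, and a plane meets it in a subscheme of a complete intersection of two conics. This gives (1). It also gives $\delta\leq1$ in length at most $5$ and $\delta\leq2$ in length $6$, whence (2).
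\end{proof}

By Viktorova's classification \cite[Theorem I]{Vik}, a threefold in $\cP$ is either a cone over a smooth cubic surface, or has only $ADE$ singularities and unimodal singularities of types $T_{pqr}$, $Q_{10}$, $S_{11}$, $U_{12}$. In the second case $\tau<16$, so by du Plessis--Wall \cite[Proposition 4.1]{dPW} the space $\cP$ induces a simultaneous versal deformation of the singularities. In particular, an $ADE$ cubic deforms to a cubic of any type given by an induced subgraph of its Dynkin diagram.

\begin{proposition}\label{prop: strata}
Every equisingular family $\Sigma$ is smooth, and distinct ones are disjoint. For $Y\in\Sigma$ there is a subscheme $Z_Y'\subset Z_Y$ of length $c(\Sigma)$ such that $\delta_3(Z_Y')=0$ and the tangent space to $\Sigma$ is $H^0(\cI_{Z'_Y}(3))$. If $Y$ has only $ADE$ singularities, then $Z_Y'=Z_Y$. Otherwise $\tau(Y)\geq c(\Sigma)\geq7$.
\end{proposition}
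\begin{proof}
If $Y$ is not a cone, versality reduces the claim to the standard description of the $\mu$-constant stratum in the miniversal base (see the normal forms in \cite[\S15]{AGV}). This stratum is a point for an $ADE$ singularity, and also for a unimodal singularity that is not quasihomogeneous, where $\tau=\mu-1$. At such points we take $Z_Y'=Z_Y$. For a quasihomogeneous unimodal singularity it is a smooth curve tangent to the socle of $T^1_{Y_p}$, and we take the socle as the ideal of $Z_Y'$. So a unimodal point contributes $\mu-1\geq7$ to $c(\Sigma)$.

The cones form an open subset of a vector bundle over the $\bP^4$ of vertices $p$. Here $Z_Y'=Z_Y\cap V(\mathfrak m_p^3)$, of length $1+4+6=11$.
\end{proof}

We use two facts about the defect. First, $\sigma(Y)>0$ if and only if $Y$ contains a plane or a cubic scroll \cite[Theorem 1.5]{MV25}; in the latter case $Y$ is determinantal. Second, the general determinantal cubic threefolds are the general cubics with six nodes in linearly general position, and the fourfolds containing them are dense in $\cC_{12}$ \cite{HT}.

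We now turn to hyperplane sections of $Y$. Use coordinates $x,y,z,w,t$ on $\bP^4$, write $f=g(x,y,z,w)+tQ$, and let $S=V(g)\subset\bP^3$. Then
\begin{equation}\label{eq: restrict}
Z_Y\cap V(t)=Z_S\cap V(Q).
\end{equation}
Hence $\dim Z_S\leq1$, and $S$ is reduced. We recall the classification from \cite{BW}. A normal cubic surface is a cone over a smooth plane cubic, or has $ADE$ singularities with $\tau\leq6$. The types with $\tau=5$ are $D_5$, $A_5$, $A_4+A_1$, $A_3+2A_1$ and $2A_2+A_1$. The reduced non-normal surfaces are listed below, with their codimension in the space of cubic surfaces. Here $\Gamma$ is the curve obtained from $Z_S$ by removing isolated and embedded points.

\begin{center}
\begin{tabular}{c|l|c|c|c}
type & $S$ & codimension & $\deg\Gamma$ & $\delta_S$\\ \hline
(a) & $x^2z+y^2w=0$ & 6 & 1 & 0\\
(b) & $x^2z+xyw+y^3=0$ & 7 & 1 & 0\\
(c) & cone over an irreducible nodal cubic & 8 & 1 & 0\\
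(d) & \textit{cuspidal cone} $x^2z-y^3=0$ & 9 & 2 & 1\\
(e) & plane and irreducible quadric, & & 2 & 1\\
 & \quad meeting in a reduced conic & & & \\
(f) & cone over a triangle & 10 & 3 & 2\\
(g) & cone over a conic and a tangent line & 10 & 3 & 2\\
(h) & cone over three concurrent lines & 12 & 4 & 4
\end{tabular}
\end{center}

The curve $\Gamma$ is a line in (a) and (b), a conic in (e), and otherwise the cone over the singular scheme of the plane cubic. It is therefore arithmetically Cohen--Macaulay, and $\Gamma\cap V(Q)$ has the same linear span as $\Gamma$. The last column records
\[
\delta_S:=\delta(\Gamma\cap V(Q))=2\deg\Gamma-\dim\langle\Gamma\rangle-1.
\]
Let $T:=\cI_\Gamma/\cI_{Z_S}$. Since $Q$ is a nonzerodivisor on $\Gamma$, we have
\begin{equation}\label{eq: length}
\len(Z_S\cap V(Q))=2\deg\Gamma+\len(T/QT).
\end{equation}
In type (a) the sheaf $T$ has length $2$. In every other type it is supported on at most one point. This is the point $x=y=w=0$ in (b), the vertex of the quadric or the node of the conic in (e), and the vertex of the cone otherwise.

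Suppose that $g=g(x,y,z)$ defines a cone. Let $p$ be a singular point of $Y$ on $V(t)$, other than the vertex, with $\partial_wQ(p)\neq0$. We may replace $w$ by $Q$ as a local coordinate, so
\begin{equation}\label{eq: suspension}
\text{$Y$ has at $p$ the same type of singularity as the plane cubic $V(g)$.}
\end{equation}

For $S$ of type (d), (f), (g) or (h), let $\cY_S\subset\cP$ and $E_S\subset\cC$ be the closures of the sets of threefolds and of fourfolds that have a linear section of this type. Both are irreducible. In these four cases the codimension in the table is $\delta_S+8$, so
\begin{equation}\label{eq: codim E}
\codim\cY_S\geq\delta_S+4,\qquad \codim E_S\geq\delta_S.
\end{equation}
For type (e) we put $E_S:=\cC_8$, which also satisfies the second inequality.

\begin{lemma}\label{lem: exceptional}
For $S$ of type {\rm(f)}, {\rm(g)} or {\rm(h)}, the set $\cY_S$ is the closure of an equisingular family of type $6A_1$, $2A_3$ or $2D_4$, respectively. This family has $c=\delta_S+4$, and its general member has $\delta(Z_Y)=\delta_S$.
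\end{lemma}
\begin{proof}
Let $Q$ be general. By Bertini's theorem $Y$ is smooth off $V(t)$, and \eqref{eq: suspension} gives its type. Thus $Z_Y=\Gamma\cap V(Q)$ has length $\delta_S+4$ and spans $V(t)$. The hyperplane is therefore determined by $Y$, and $\codim\cY_S=\delta_S+4=\tau(Y)$. This is the codimension of the equisingular family of $Y$.
\end{proof}

\begin{lemma}\label{lem: cusp}
There is exactly one equisingular family with $c\leq6$ whose general member $Y$ contains a cuspidal cone. It consists of all cubic threefolds of type $D_4+A_2$, and the vertex of every cuspidal cone in $Y$ is a singular point of $Y$.
\end{lemma}
\begin{proof}
Let $f=x^2z-y^3+tQ$, let $v$ be the vertex, and let $L=V(x,y,t)$. An invariant condition of codimension $k$ on $Q$ defines a subset of $\cP$ of codimension at least $9+k-4=5+k$.

First assume $Q(v)\neq0$, that is, $Y$ is smooth at $v$. If $Q|_L$ has distinct roots, then $Y$ has singularities $2A_2$ on $V(t)$ by \eqref{eq: suspension}. The linear system spanned by the forms $f$ embeds $\bP^4\setminus V(t)$. By the theory of dual varieties, a singular point off $V(t)$ therefore appears only in codimension at least $1$, and anything worse than one node appears there only in codimension at least $2$.

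The $Q$ for which $Q|_L$ has a double root form an irreducible hypersurface. It contains $Q=w^2+yz+at^2$. For general $a$ this threefold is singular only at $x=y=w=t=0$. Setting $z=1$ and solving $\partial_xf=\partial_yf=\partial_tf=0$ gives $\partial_wf=6w^5+\cdots$, so $\tau=5$.

We conclude that $\tau\geq4$ always, and that $\tau\geq4+k$ holds only in codimension at least $5+k$ in $\cP$, for $k=0,1,2$. A family with $c\leq6$ has $c=\tau$, so its general member does not arise in this way.

The condition $Q(v)=0$ defines an irreducible subset of $\cP$ of codimension at least $6$. The type $D_4+A_2$ occurs \cite{Vik} and has codimension $6$, so it remains to see that each cubic of this type lies in that subset. Write it as $wzt+f_3(x,y,z,t)$, where $f_3(x,y,0,0)$ has distinct roots. At the $A_2$ point exactly one of $z,t$ vanishes, say $t$. By \eqref{eq: suspension} the plane cubic $f_3(x,y,z,0)$ is cuspidal, as required.
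\end{proof}

\section{Dimension of the loci}\label{sec: loci}

In this section we prove Theorem \ref{thm: all}. Let $V=\bC^6$, and let $U\subset\Sym^3V^*$ be the open set of smooth cubic forms. We identify closed subsets of $\cC$ with their preimages in $U$, which have the same codimension.

By a \textit{family} we mean an irreducible, locally closed, $\GL(5)$-invariant subset $R$ of an equisingular family. Let $c(R)$ be its codimension in $\cP$. Let $\cX_R$ be the variety of pairs $(F,H)$, where $F\in U$ and $H\subset V$ is a hyperplane with $F|_H\in R$. It is irreducible of dimension $61-c(R)$. Let $D_R$ be the closure of its image in $U$, and let $e(R)$ be the dimension of the general fibre of $\pi_R\colon\cX_R\to D_R$. Then
\begin{equation}\label{eq: dimension}
\codim D_R=c(R)-5+e(R).
\end{equation}

\subsection{Deformation theory of \texorpdfstring{$Y\subset X$}{Y in X}}

Choose coordinates with $H=\{x_5=0\}$, and put $f=F|_H$, $Y=V(f)$ and $q=\partial_5F|_H$. As $X=V(F)$ is smooth, $q$ vanishes nowhere on $Z_Y$. The map $\varphi$ sends a linear form $l$ to $ql|_{Z_Y}$. Hence
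\begin{equation}\label{eq: coker}
\dim\operatorname{coker}\varphi=\delta(Z_Y),
\end{equation}
which depends only on $Y$.

We regard $\Sym^3V$ as the space of linear functionals on cubic forms. Let $N_H\subset\Sym^3V$ consist of the functionals that factor through $H^0(\cO_{Z'_Y}(3))$ and vanish on $q\cdot H^*$. Since $\delta_3(Z'_Y)=0$, we have $\dim N_H=\delta(Z_Y')$. Note that $N_H$ annihilates the cubics in the Jacobian ideal of $F$.

\begin{lemma}\label{lem: conormal}
Let $(F,H)$ be a general point of $\cX_R$, and let $N\subset\Sym^3V$ be the conormal space of $D_R$ at $F$. Then $N_H\subset N\subset\Sym^3H$. If $R$ is an equisingular family, then $N=N_H$, and so $\codim D_R=\delta(Z'_Y)$.
\end{lemma}
\begin{proof}
Deform $F$ to $F+\varepsilon G$ and $H$ to $x_5=\varepsilon l$. This changes $f$ by $\varepsilon(G|_H+ql)$. By generic smoothness,
\[
T_FD_R=\{G: G|_H\in T_fR+q\cdot H^*\}.
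\]
This space contains all multiples of $x_5$, so $N\subset\Sym^3H$. The other claims follow from Proposition \ref{prop: strata}.
\end{proof}

\begin{proposition}\label{prop: two}
Let $R_1,R_2$ be families whose general members have $\delta(Z_Y')>0$, and suppose that $D_{R_1}=D_{R_2}=:D$. Assume either that $R_1\cap R_2=\emptyset$, or that $R_1=R_2$ and $\pi_{R_1}$ is not birational. Then a general $X\in D$ has distinct hyperplane sections $Y_1,Y_2$, with $Y_i$ general in $R_i$, such that:
\begin{enumerate}
\item the surface $S=Y_1\cap Y_2$ is of one of the types {\rm(d)--(h)};
\item for some $i$ we have $\delta(Z'_{Y_i})\leq\delta_S$, and in type {\rm(d)} this $Y_i$ is smooth at the vertex of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix any dense open subsets of $\cX_{R_1}$ and $\cX_{R_2}$. Under either assumption a general $F\in D$ lifts to points $(F,H_1)$ and $(F,H_2)$ of these subsets with $H_1\neq H_2$. Put $W=H_1\cap H_2$. By Lemma \ref{lem: conormal},
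\[
0\neq N_{H_i}\subset N\subset\Sym^3H_1\cap\Sym^3H_2=\Sym^3W.
\]
Fix $i$, write $Z'=Z'_{Y_i}$, and let $y$ be an equation of $W$ in $H_i$.

\smallskip
\noindent\textbf{Step 1:} $\len Z'\leq9$. The partial derivatives of $F$ have no common zero on $\bP(W)$. Hence four combinations of them form a regular sequence of quadrics on $W$, and the quotient by this sequence has dimension $4$ in degree $3$. Since $N_{H_i}\subset\Sym^3W$ annihilates the Jacobian ideal, $\delta(Z')=\dim N_{H_i}\leq4$. Thus $\len Z'\leq5+\delta(Z')\leq9$.

\smallskip
\noindent\textbf{Step 2:} $\delta(Z'\cap\bP(W))=\delta(Z')$. For $\lambda\in N_{H_i}$ let $y\lambda$ be the functional $s\mapsto\lambda(ys)$ on $H^0(\cO_{Z'}(2))$. It vanishes on quadratic forms, because $\lambda\in\Sym^3W$. So $\lambda\mapsto y\lambda$ maps $N_{H_i}$ to a space of dimension $\delta_2(Z')<\delta(Z')$. Its kernel consists of the elements of $N_{H_i}$ that factor through $Z'\cap\bP(W)$, and has dimension $\delta(Z'\cap\bP(W))$. Therefore $Z'\cap\bP(W)$ is dependent, and has length at least $4$ by Lemma \ref{lem: finite}.

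The residual scheme $Z''$, with ideal $(\cI_{Z'}:y)$, now has length at most $5$ by Step 1. So $\delta_2(Z'')=0$ by Lemma \ref{lem: finite}. Each $y\lambda$ factors through $H^0(\cO_{Z''}(2))$, and is therefore zero. This proves Step 2.

\smallskip
\noindent\textbf{Step 3:} the surface $S$. Choose coordinates with $H_1=\{y_2=0\}$ and $H_2=\{y_1=0\}$, and write $F\equiv g+y_1Q_1+y_2Q_2$ modulo $(y_1,y_2)^2$. By \eqref{eq: restrict},
\[
\Xi_i:=Z_{Y_i}\cap\bP(W)=Z_S\cap V(Q_i).
\]
The schemes $\Xi_1$ and $\Xi_2$ are disjoint, since $X$ is smooth. By Step 2 we have $\delta(\Xi_i)\geq\delta(Z'_{Y_i})>0$, so each has length at least $4$.

A normal cubic surface with two or more singular points has $\tau\leq6$, so $S$ is not normal. In type (a) the two lengths add up to at most $6$ by \eqref{eq: length}, which is again impossible. In the other types $T$ is supported on at most one point, and we choose $i$ so that $Q_i$ does not vanish there. In type (d) we take this point to be the vertex. Then $\Xi_i=\Gamma\cap V(Q_i)$, and $0<\delta(Z'_{Y_i})\leq\delta_S$. This excludes (b) and (c), and proves (2).
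\end{proof}

\subsection{Proof of Theorem \ref{thm: all}}

We begin with the Hodge theoretic statement.

\begin{proposition}\label{prop: Hassett}
Let $R$ be a family. Then $D_R$ lies in a Hassett divisor if and only if the general member of $R$ has $\sigma>0$. In that case either the general member contains a plane and $D_R\subset\cC_8$, or $D_R\subset\cC_{12}$.
\end{proposition}
\begin{proof}
If $\sigma>0$, we apply the two facts about the defect recalled in Section \ref{sec: prelim}. Now let $Y\in R$ have $\sigma(Y)=0$. By \cite[Theorem 1.1]{DGF}, the monodromy of the family of smooth cubic fourfolds $X\supset Y$ acts irreducibly on the subspace of $H^4(X,\bQ)_{\rm prim}$ orthogonal to the image of $H_4(Y,\bQ)$. Since $b_4(Y)=1$, this subspace is all of $H^4(X,\bQ)_{\rm prim}$. For very general $X\supset Y$ the primitive Hodge classes form an invariant subspace, which is proper because $h^{3,1}=1$. Hence this subspace is zero, and $X\in D_R$ is not special.
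\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
Part (3) is Proposition \ref{prop: Hassett}.

Let $\Sigma_1,\Sigma_2$ be equisingular families with $D_{\Sigma_1}=D_{\Sigma_2}=D\neq\cC$. Suppose that $\Sigma_1\neq\Sigma_2$, or that $\Sigma_1=\Sigma_2$ and $\pi_{\Sigma_1}$ is not birational. By Lemma \ref{lem: conormal} their general members have $\delta(Z_Y')=\codim D>0$. We apply Proposition \ref{prop: two}, choosing $X$ outside those loci $E_S$ that do not contain $D$. Then $D\subset E_S$ and $\codim D\leq\delta_S$. By \eqref{eq: codim E},
\[
D=E_S\quad\text{and}\quad\codim D=\delta_S.
\]
If $S$ were of type (d), then \eqref{eq: dimension} would give $c(\Sigma_i)\leq6$ for both $i$, and Proposition \ref{prop: two}(2) would contradict Lemma \ref{lem: cusp}. So $S$ is of one of the types (e)--(h), and $D$ is $\cC_8$ or the locus of an exceptional family. This proves (2).

For (1), suppose that $D_\Sigma\neq\cC$ and $e(\Sigma)>0$. The argument above applies with $\Sigma_1=\Sigma_2=\Sigma$, and \eqref{eq: dimension} gives $c\leq\delta_S+4$. In type (e) we find that $c\leq5$, that the general member contains a plane, and that $D_\Sigma=\cC_8$. In types (f)--(h) we have $\Sigma\subset\cY_S$, so $\Sigma$ is exceptional by Lemma \ref{lem: exceptional}.

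If $c\geq6$, then $D_\Sigma\neq\cC$. So $e(\Sigma)=0$ unless $\Sigma$ is exceptional, and the exceptional codimensions are given by Lemmas \ref{lem: exceptional} and \ref{lem: conormal}. If $c\leq5$ and $D_\Sigma\neq\cC$, then $e(\Sigma)>0$ and we are in type (e). Conversely, if the general member contains a plane, then $D_\Sigma\subset\cC_8$, so $D_\Sigma\neq\cC$.
\end{proof}

\section{Construction of the divisors}\label{sec: construction}

For an $ADE$ combination $K$, let $R_K\subset\cP$ be the set of cubic threefolds of type $K$ whose singular scheme is a circuit. The goal of this section is the following result.

\begin{theorem}\label{thm: divisors}
The loci $D_K^0$ for $K\in\cK\cup\{6A_1\}$ and $D_K'$ for $K\in\cK'$ are $22$ pairwise distinct irreducible divisors. Moreover $D^0_{6A_1}=\cC_{12}$, and $D^0_{D_4+A_2}$ is the closure of the locus of cubic fourfolds containing a cuspidal cone.
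\end{theorem}

\subsection{Circuits in the singular scheme}

Let $\cN\subset\cP$ be the set of $Y$ such that $Z_Y$ is dependent.

\begin{lemma}\label{lem: N}
The set $\cN$ is closed. If $\Sigma$ is an equisingular family with $c(\Sigma)\leq6$, then every component of $\cN\cap\Sigma$ has codimension at most $6$ in $\cP$. Every $Y$ with $\tau(Y)\geq6$ is a limit of threefolds with $\tau=6$.
\end{lemma}
\begin{proof}
The universal singular scheme $\rho\colon\mathcal Z\to\cP$ is finite, so $\cN$ is the support of the cokernel of $\cO_\cP^{5}\to\rho_*\cO_{\mathcal Z}(1)$. Over $\Sigma$ the target is locally free of rank $c=c(\Sigma)$. The components of the degeneracy locus thus have codimension at most $6-c$ in $\Sigma$.

For the last claim, a cone $g(x,y,z,w)$ deforms to $g+\varepsilon tx^2$, which is not a cone and has a non-simple singularity. Every non-simple singularity is adjacent to $E_6$. The claim now follows from versality.
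\end{proof}

\begin{lemma}\label{lem: irreducible}
The set $R_K$ is irreducible or empty. It is open in the set of members of $\cN$ of type $K$.
\end{lemma}
\begin{proof}
A circuit $\Xi$ has $\delta(\Xi)=1$, since passing to a subscheme of colength one lowers $\delta$ by at most one. Now let $\Xi$ be any finite scheme with $\delta(\Xi)=1$. Trivialise $\cO_\Xi(1)$ and put $A=H^0(\cO_\Xi)$. The linear forms map onto the kernel of a functional $\phi\in A^*$. The scheme $\Xi$ is a circuit exactly when $\phi$ vanishes on no nonzero ideal, that is, when $\phi$ generates the $A$-module $A^*$. This is an open condition.

Two generators of $A^*$ differ by a unit of $A$, which amounts to a change of trivialisation. Hence two circuits in $\bP^4$ that are isomorphic as schemes are projectively equivalent. The type $K$ and the algebra $A$ determine each other. So if $\Xi$ is the singular scheme of one member of $R_K$, then $R_K$ is swept out under $\GL(5)$ by the threefolds with $Z_Y=\Xi$. These form an open subset of the linear space of cubics whose partial derivatives vanish on $\Xi$.
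\end{proof}

A plane in $Y$ meets $Z_Y$ in a circuit of length $4$. A cuspidal cone in $Y$ also gives a circuit of length $4$, namely $\Gamma\cap V(Q)$, and the plane of this circuit meets $Y$ in a triple line.

\begin{lemma}\label{lem: examples}
For $K\in\cK'$ the set $R_K$ is nonempty, and its general member contains neither a plane nor a cuspidal cone.
\end{lemma}
\begin{proof}
Let $\ell(x,y,z,w)$ be a general linear form, and let $a$ be a general constant. Consider
\begin{align*}
f_{D_4}&=x^3+y^3+wzt+z^3+t^3,\\
f_{D_5}&=wx^2+xz^2+y^2z+t^2\ell,\\
f_{A_4+A_1}&=wxy+xz^2+y^2z+t^2\ell,\\
f_{A_3+2A_1}&=wxy+(x+y)z^2+t^2\ell,\\
f_{A_5}&=x^2z+xyw+y^3+t(6yz-w^2)+at^3,\\
f_{D_4+A_1}&=x^3+y^3-3(x+y)z^2+4z^3+t(zw+xy)+at^3.
\end{align*}
The first has singular scheme $V(z,t,x^2,y^2)$. This is a circuit, and its plane meets $Y$ in a reduced curve. The other five are smooth off $V(t)$: for the three involving $\ell$ because the plane $\ell=0$ is not tangent to the surface $Y\cap V(t)$, and for the last two by Bertini's theorem. Solving for the zeros of the partial derivatives, we find that $t=0$ on $Z_Y$, and that the other coordinates restrict as follows.

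\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
$K$ & $H^0(\cO_{Z_Y})$ & $x$ & $y$ & $z$ & $w$\\ \hline
$D_5$ & $\bC[r,s]/(rs,r^2-s^3)$ & $-s^2/2$ & $r$ & $s$ & $1$\\
$A_4+A_1$ & $\bC[s]/(s^4)\times\bC$ & $(2s^3,1)$ & $(-s^2,0)$ & $(s,0)$ & $(1,0)$\\
$A_3+2A_1$ & $\bC[s]/(s^3)\times\bC^2$ & $(-s^2,1,0)$ & $(-s^2,0,1)$ & $(s,0,0)$ & $(1,0,0)$\\
$A_5$ & $\bC[s]/(s^5)$ & $-s^3/12$ & $s^2/6$ & $1$ & $s$\\
$D_4+A_1$ & $\bC[r,s]/(r^2,s^2)\times\bC$ & $(r,1)$ & $(s,1)$ & $(-rs,1)$ & $(1,-1)$
\end{tabular}
\end{center}

In each row the four entries span a hyperplane that contains the socle of no local factor. So $Z_Y$ is a circuit of length $5$. The last claim follows from Lemma \ref{lem: irreducible} and the remark preceding the statement.
\end{proof}

\begin{proposition}\label{prop: short}
Consider the $Y\in\cP$ with $\tau(Y)\leq6$ that contain neither a plane nor a cuspidal cone, and such that $Z_Y$ contains a circuit $\Xi$ of length at most $5$. Outside a subset of codimension at least $7$ in $\cP$, each such $Y$ lies in $R_K$ for some $K\in\cK'$.
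\end{proposition}
\begin{proof}
By Lemma \ref{lem: finite} the length of $\Xi$ is $4$ or $5$.

\smallskip
\noindent\textbf{Length 4.} Here $\Xi$ is the base scheme of a pencil of conics in a plane, say $V(z,t)$. Write $f\equiv h+zQ_1+tQ_2$ modulo $(z,t)^2$, where $h,Q_1,Q_2$ are forms in $x,y,w$. The conics $Q_1,Q_2$ and the partial derivatives of $h$ lie in the pencil. So $h$ depends on only two variables, and we may take it to be $0$, $xy^2$, $y^3$ or $x^3+y^3$.

If $h=0$, then $Y$ contains a plane. If $h=xy^2$, then the pencil has a fixed line, which is absurd. If $h=y^3$, a linear change of $z,t$ makes $Q_1=\alpha y^2$. Then $f|_{t=0}=(y+\alpha z/3)^3+z^2\ell$ for some linear form $\ell$, and this is a cuspidal cone or a union of planes.

So $h=x^3+y^3$ and $Q_1,Q_2\in\langle x^2,y^2\rangle$. Three concurrent lines have codimension $4$ among plane cubics, the $Q_i$ satisfy $8$ conditions, and the plane has $6$ parameters. We obtain an irreducible set of codimension at least $6$. It contains $f_{D_4}$, so its general member has $Z_Y=\Xi$ and lies in $R_{D_4}$.

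\smallskip
\noindent\textbf{Length 5.} Here $\Xi$ spans a hyperplane, say $V(t)$, and we write $f=g+tQ$. By \eqref{eq: restrict} the scheme $Z_S\cap V(Q)$ has length at least $5$. We count the conditions that this imposes on $(g,Q)$. The hyperplane has $4$ parameters, so we may discard any case with $11$ or more conditions. By hypothesis $S$ is normal or of type (a), (b) or (c).

\smallskip
\noindent\textit{Case 1: $S$ has $ADE$ singularities.} Then $\tau(S)$ is $5$ or $6$. By Lemma \ref{lem: finite} we have $\delta_3(Z_S)=0$, so such surfaces have codimension $\tau(S)$. The scheme $Z_S$ is Gorenstein, so it has finitely many subschemes of length $5$. Each imposes $5$ conditions on $Q$, by Lemma \ref{lem: finite}. This discards $\tau(S)=6$.

If $\tau(S)=5$ there are $10$ conditions. The admissible $Q$ form a linear space containing $t\ell$, and for $Q=t\ell$ with $\ell$ general we have $Z_Y=Z_S$, as in Lemma \ref{lem: examples}. So we may assume $Z_Y=Z_S=\Xi$. Then $Y\in R_K$, where $K$ is the type of $S$. It remains to exclude $K=2A_2+A_1$. Placing the two $A_2$ points at coordinate points, we can write
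\[
g=zwx+zq_1(x,y)+wq_2(x,y)+h(x,y).
\]
Neither point is a node, so $x$ divides $q_1$ and $q_2$. Thus $g=\alpha y^3+xQ'$, and $Z_S$ contains the planar scheme $V(x,y^2,Q')$ of length $4$. So $Z_S$ is not a circuit.

\smallskip
\noindent\textit{Case 2: $S$ is a cone over a smooth cubic.} In local coordinates at the vertex, $Q|_{t=0}$ has no constant term. Its linear term is nonzero, since $Y$ has no singularity of corank at least $3$. Passing to initial forms, the length of $Z_S\cap V(Q)$ is at most the colength of two coprime binary quadrics, which is $4$. This case does not occur.

\smallskip
\noindent\textit{Case 3: type {\rm(a)}.} The length is at most $4$ by \eqref{eq: length}, so this case does not occur either.

\smallskip
\noindent\textit{Case 4: type {\rm(b)}.} In the chart $z=1$ the ideal of $Z_S$ is $(2x+yw)+y\,(6y-w^2,yw)$. So $T$ is cyclic of length $3$. By \eqref{eq: length} we need $QT=0$, which is $3$ linear conditions. We obtain an irreducible set defined by $7+3$ conditions. It contains $f_{A_5}$, so its general member has $\tau=5$ and lies in $R_{A_5}$.

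\smallskip
\noindent\textit{Case 5: type {\rm(c)}.} Take $g=xyz+x^3+y^3$. In the chart $w=1$ the module $T$ has basis $x,y,x^2,y^2$, with $xy=0$, $xz=-3y^2$ and $yz=-3x^2$. By \eqref{eq: length} we need $\len(T/QT)\geq3$. This means that $Q$ vanishes at the vertex, and that its linear term $\alpha x+\beta y+\gamma z$ satisfies $\alpha\beta=9\gamma^2$. We obtain an irreducible set defined by $8+2$ conditions. It contains $f_{D_4+A_1}$, so its general member lies in $R_{D_4+A_1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: divisors}}

\begin{proof}
We first show that for each $K\in\cK\cup\{6A_1\}$ some cubic of type $K$ contains no plane. For $6A_1$ we take six nodes in linearly general position. By \cite[Theorem I]{Vik} there are cubics of types $A_{10}$ and $E_8+A_2$. Their local equations have the form $uv=h(r,s)$ with $h$ irreducible, so they are locally factorial. A plane in a cubic threefold passes through a singular point, and a smooth Cartier divisor cannot do so. Hence these cubics contain no plane, and neither do their small deformations. The Dynkin diagram of every $K\in\cK$ is an induced subgraph of $A_{10}$ or of $E_8+A_2$, so the claim follows from versality.

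For $K=D_4+A_2$, Lemma \ref{lem: cusp} and Theorem \ref{thm: all}(1) show that $D_K^0$ is an irreducible divisor contained in $E_S$, with $S$ of type (d). The two loci are equal by \eqref{eq: codim E}.

Let $K\neq D_4+A_2$ have total Milnor number $6$. The cubics of type $K$ without a plane form an open subset of a union of equisingular families with $c=6$. By Lemma \ref{lem: cusp} and Proposition \ref{prop: short}, the singular scheme of the general member of any component contains no circuit of length at most $5$. This scheme is dependent, so it is itself a circuit. By Lemma \ref{lem: irreducible} there is only one component, and $D_K^0=D_{R_K}$. In particular $D^0_{6A_1}=\cC_{12}$.

Now let $R$ be one of these families $R_K$, or one of the $R_K$ with $K\in\cK'$. Its general member contains neither a plane nor a cuspidal cone, and so contains no surface of types (d)--(h). By Proposition \ref{prop: two}, the map $\pi_R$ is birational, and $D_R$ differs from the other $21$ loci in the theorem. Finally, $c(R)\leq6$ by Lemmas \ref{lem: N} and \ref{lem: irreducible}, so $\codim D_R\leq1$ by \eqref{eq: dimension}. Since $N_H\neq0$, Lemma \ref{lem: conormal} shows that $D_R$ is a divisor.
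\end{proof}

\section{Proof of main theorem}\label{sec: proof}

To complete the proof of Theorem \ref{thm: main}, we first show that the list of divisors is complete. We then separate them from the divisors of \cite{RV} by means of their conormal vectors.

\subsection{The components of \texorpdfstring{$\cB$}{B}}

By \eqref{eq: coker}, a cubic fourfold lies in $\cB$ exactly when it has a hyperplane section in $\cN$. As $\cN$ is closed, so is $\cB$. It contains $\cC_8$ and the $22$ divisors of Theorem \ref{thm: divisors}.

Conversely, Lemma \ref{lem: N} shows that each irreducible component of $\cN$ has codimension at most $6$, and that its general member $Y$ has $\tau\leq6$. By Proposition \ref{prop: short}, one of the following holds:
\begin{itemize}
\item $Y$ contains a plane;
\item $Y$ contains a cuspidal cone;
\item $\tau(Y)=6$ and $Y$ contains no plane;
\item $Y\in R_K$ for some $K\in\cK'$.
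\end{itemize}
The fourfolds with a hyperplane section in this component then lie in $\cC_8$, in $D^0_{D_4+A_2}$, in some $D_K^0$, or in some $D_K'$, respectively. This gives the decomposition of $\cB$.

The locus of fourfolds having a section with $\tau\geq6$ is closed and contains every $D_K^0$. It contains $\cC_8$ by \cite[Theorem 1.2]{MV26}, which identifies $\cC_8$ with the locus of $(D_4+2A_1)$-sections of defect $1$. By the last claim of Lemma \ref{lem: N}, it is the union of these $17$ divisors.

Each of the $21$ divisors $D_K^0$ ($K\in\cK$) and $D_K'$ ($K\in\cK'$) comes from a family whose general member contains no plane, and each differs from $\cC_{12}$ by Theorem \ref{thm: divisors}. By Proposition \ref{prop: Hassett} none is a Hassett divisor. In particular none is $\cC_8$, so all $23$ divisors are distinct.

\subsection{The Ranestad--Voisin divisors}

Let $D\subset U$ be an irreducible divisor, and let $\lambda\in\Sym^3V$ span its conormal line at a general point $F$. We view $\lambda$ as a cubic hypersurface in $\bP(V^*)$. A linear form $a\in V^*$ is a singular point of $\lambda$ if and only if $\lambda(a^2b)=0$ for all $b\in V^*$.

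\begin{lemma}\label{lem: lambda}
If $D$ is one of the divisors $D_K^0$ or $D_K'$, then $\Sing(\lambda)$ is a nonempty proper subset of a hyperplane.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{lem: conormal}. Since $0\neq N_H\subset N$, we have $N=N_H$. Choose a circuit $\Xi\subset Z_Y$, and let $\phi$ be a nonzero functional on $H^0(\cO_\Xi(1))$ that vanishes on linear forms. Up to a scalar, $\lambda(G)=\phi(G/q)$. Clearly $x_5\in\Sing(\lambda)$.

Let $a\in\Sing(\lambda)$. Then the functional $(a^2/q)\phi$ vanishes on linear forms, so it equals $\kappa\phi$ for some $\kappa\in\bC$. As $\phi$ generates the dual module, $a^2=\kappa q$ on $\Xi$. We have $\delta_2(\Xi)=0$, so $q|_\Xi$ is a general section of $\cO_\Xi(2)$. The squares of linear forms make up a cone of dimension less than $\len\Xi$, and therefore $\kappa=0$. Thus $a$ lies in the hyperplane of forms vanishing at a fixed point $p\in\Xi$. If every form in this hyperplane had square zero on $\Xi$, then $\Xi$ would lie in $V(\mathfrak m_p^2)$, which is not dependent.
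\end{proof}

We now check that the conclusion of Lemma \ref{lem: lambda} fails for each of the four divisors of \cite{RV}. Recall that $F$ is \textit{apolar} to a subvariety of $\bP(V^*)$ if it is a linear combination of cubes $a^3$ of points of that subvariety.

\smallskip
\noindent\textbf{Case 1: $D_{copl}$.} A general member is $F=g(b_1,b_2,b_3)+a_1^3+\dots+a_6^3$, with general linear forms $a_i,b_j$. Varying $a_i$ shows that $\lambda$ is singular at $a_i$. These six points span $\bP(V^*)$.

\smallskip
\noindent\textbf{Case 2: $D_{V-ap}$.} This divisor is dominated by the sums $\sum_{i=1}^{28}a_i^3$, with all $a_i$ on a variable Veronese surface. Its tangent space at a general point therefore lies in $\sum a_i^2V^*$. This space is annihilated by the secant cubic of the surface, which is singular at every $a_i$. So $\lambda$ is the secant cubic, and $\Sing(\lambda)$ spans $\bP(V^*)$.

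\smallskip
\noindent\textbf{Case 3: $D_{rk3}$.} For a general member there is a vector $v\in V$ such that the quadric $\partial_vF$ has rank $3$. Let $M\subset V$ be its kernel. Then $v\notin M$, because $X$ is smooth. Every $G$ with $\partial_vG|_M=0$ is tangent to $D_{rk3}$, so $\lambda=v\cdot Q$ with $0\neq Q\in\Sym^2M$. If $Q$ has rank $1$, then $\Sing(\lambda)$ contains a whole hyperplane. Otherwise $\Sing(\lambda)$ contains $\{v=Q=0\}$, which spans the hyperplane $v=0$. It also contains $\bP(M^\perp)$, which does not lie in that hyperplane.

\smallskip
\noindent\textbf{Case 4: $D_{IR}$.} This is the closure of the set of cubics apolar to a rational normal quartic scroll \cite[Section 2]{RV}. Hence $\lambda(a^3)=0$ whenever $a$ lies on such a scroll apolar to $F$. A general $F\in D_{IR}$ is apolar to a two-dimensional family of scrolls. They lie in a smooth Pfaffian cubic fourfold, and two general ones meet in a finite scheme (\cite[Lemma 2.9]{IR}, see also \cite{RV}). If they swept out only a threefold, then a general point of a general scroll would lie on infinitely many others, and two general scrolls would meet in a curve. So they cover the Pfaffian cubic. Thus $\lambda$ is the Pfaffian cubic, and $\Sing(\lambda)$ is empty.

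\smallskip
This completes the proof of Theorem \ref{thm: main}. \qed

\end{document}
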